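\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Defsnot}[prop]{Definitions and notation}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\uu}{\mathbb{U}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\gvp}{\varphi}
\newcommand{\gs}{\sigma}
\newcommand{\gt}{\tau}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\eroman}{\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
\numberwithin{equation}{section}

\begin{document}
\title[Primitive axial algebras via an associative product]
{Structure of primitive axial algebras via an associative product}
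\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{axis, fusion rules, flexible algebra, quasi-associative algebra,
Frobenius form}
\subjclass[2020]{Primary: 17A15, 17A20; Secondary: 17A36, 17C27}

\begin{abstract}
Primitive axial algebras of Jordan type are generated by idempotents whose
eigenspaces multiply according to a $\mathbb Z_2$-grading. Rowen and Segev
proved that such an algebra is the direct sum of a commutative algebra and of
explicitly described noncommutative algebras, that it is flexible, and that it
has a Frobenius form.

We give a short proof, starting from the definitions. The new point is that on
each noncommutative summand a linear combination of $xy$ and $yx$ is an
associative product, for which every axis spans a one-sided ideal. The
description of the summands and their flexibility are read off from this
product.
\end{abstract}

\maketitle
{\small\tableofcontents}

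\section{Introduction}

Axial algebras of Jordan type were introduced by Hall, Rehren and Shpectorov
\cite{HRS}, in connection with $3$-transposition groups and vertex operator
algebras. Rowen and Segev dropped commutativity, classified the $2$-generated
algebras in \cite{RS1,RS2,RS3}, and used that classification in \cite{RS4} to
prove a structure theorem for any number of generators. The purpose of this
paper is to give a simpler proof of their theorem. No result from the
literature is assumed.

\begin{Defsnot}\label{not}$ $
\begin{enumerate}
\item
$\ff$ is a field of characteristic $\ne2$, and $A$ is an $\ff$-algebra. It need
not be associative, commutative, unital or finite dimensional.

\item
Let $\gl,\gd\in\ff\smallsetminus\{0,1\}$. For a nonzero idempotent $a$ put
\[
A_0(a)=\{x: ax=xa=0\},\qquad V_a=\{x: ax=\gl x,\ xa=\gd x\}.
\]
We call $a$ a {\it primitive axis of type $(\gl,\gd)$}, or just an {\it axis},
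if
\[
A=\overbrace{\ff a\oplus A_0(a)}^{\text{even}}\ \oplus
\overbrace{V_a}^{\text{odd}}
\]
and this is a $\mathbb Z_2$-grading of $A$. This is the definition adopted in
\cite[1.1(6)]{RS4}, where $V_a$ is written $A_{\gl,\gd}(a)$. The type
$(\gl,\gl)$ is called {\it commutative}, and is abbreviated to $\gl$. If
$V_a=0$ then $a$ does not determine its type, and we regard one type, no matter
which, as having been assigned to it.

\item
The components of $x\in A$ in $\ff a$ and in $V_a$ are denoted $\gvp_a(x)a$ and
$\pi_a(x)$. Thus
\begin{equation}\label{mult}
ax=\gvp_a(x)a+\gl\pi_a(x),\qquad xa=\gvp_a(x)a+\gd\pi_a(x).
\end{equation}
It follows that $a$ is an axis of every subalgebra containing it.

\item
$A$ is a {\it PAJ} (primitive axial algebra of Jordan type) if it is generated
by a set $X$ of axes, whose types may vary. A {\it CPAJ} is a commutative PAJ.
We say that $A$ is {\it uniformly generated of type $\{\gl,\gd\}$} if each axis
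in $X$ has type $(\gl,\gd)$ or $(\gd,\gl)$.

\item
Let $\gl+\gd=1$. The algebra $\uu_E(\gl)$ has basis $E$ and multiplication
$ef=\gd e+\gl f$ for $e,f\in E$. The {\it $\gl$-mutation} of an algebra
$(T,\cdot)$ is the space $T$ with the product $xy=\gl\,x\cdot y+\gd\,y\cdot x$.
\end{enumerate}
\end{Defsnot}

\subsection{The structure of the paper}$ $
\medskip

In \S\ref{graph} we write a PAJ as a sum of ideals, one for each component of
the axial graph. The structure theorem is proved in \S\ref{noncom}, in three
steps. Comparing $ab$ with $ba$ shows that $\gvp_a(b)\in\{0,1\}$ on a
noncommutative component. Since $\{0,1\}$ contains no nonconstant three-term
arithmetic progression, $\gvp_a(b)=1$ is an equivalence relation, and its
classes span ideals. The associativity of $\gl xy-\gd yx$ then takes one line.
This replaces the appeal to \cite{RS1,RS2,RS3}, as well as the case-by-case
verifications of the fusion rules and of the flexible law in \cite[\S4]{RS4}.
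The commutative summand is treated in \S\ref{com}, and the Frobenius form in
\S\ref{Frob}.

Several ingredients come from earlier work. The material of \S\ref{graph} is
standard, cf.~\cite{HRS,HSS1,KMS,RS4}. The conclusions of Lemmas~\ref{pair}
and~\ref{cpair} are contained in \cite{RS1,RS2,RS3,RS4}; we prove them directly.
The proof of Lemma~\ref{cpair} uses the element $\gs$ of \cite{HRS,RS1} and the
idea behind Seress' lemma. In \S\ref{Frob} we follow the construction of Hall,
Segev and Shpectorov \cite{HSS2}, as does \cite{RS4}. Mutations of associative
algebras go back to Albert's quasi-associative algebras \cite{A}; for the
noncommutative Jordan point of view on axial algebras see
\cite[\S2.2.3]{R1}. The closest precedent that we know for Theorem~B below is
the observation in \cite{RS5} that, at the excluded values $\gl=0,1$, the table
of $\uu_E(\gl)$ defines the semigroup algebra of a left-zero or right-zero band.

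\subsection{Main results}$ $
\medskip

Let $A$ be a PAJ generated by a set $X$ of axes. The structure theorem consists
of Theorems C, D and E, which carry the same letters as in \cite{RS4}. The
direct products of \cite{RS4} are written here as direct sums of ideals.
\medskip

{\bf Theorem A} (Theorems~\ref{dec} and~\ref{onetype}).
$A$ is the sum of the ideals spanned by the components of the closure of $X$.
These ideals annihilate one another, and each commutative one is spanned by
axes of a single type.
\medskip

{\bf Theorem B} (Theorem~\ref{assoc} and Lemma~\ref{peirce}).
Let $\gl+\gd=1$ and $\gl\ne\gd$. The uniformly generated PAJ's of type
$\{\gl,\gd\}$ are precisely the $\gl$-mutations of the associative algebras
generated by idempotents each of which spans a one-sided ideal.
\medskip

{\bf Theorem C} (Proposition~\ref{classes} and Theorem~\ref{structure}, which
give the full statement).
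Let $\gl,\gd$ be as in Theorem~B, and suppose that $X=X'\cup X''$, with $X'$ of
type $(\gl,\gd)$ and $X''$ of type $(\gd,\gl)$. Then $X'$ spans a direct sum
$A'$ of algebras $\uu_E(\gl)$, and $X''$ spans a direct sum $A''$ of algebras
$\uu_E(\gd)$. The products $x'x''$ span an ideal $Z$ with $Z^2=0$, and
$A=A'+A''+Z$. No nonzero element annihilates $A$.
\medskip

{\bf Theorem D} (Theorem~\ref{main}).
$A$ is the direct sum of a CPAJ and of noncommutative PAJ's as in Theorem~C. If
$X$ is finite, the sum of the latter is finite dimensional.
\medskip

{\bf Theorem E} (Theorem~\ref{flex}).
$A$ is flexible.
\medskip

{\bf Theorem F} (Theorem~\ref{form}; Theorems F and G of \cite{RS4}).
$A$ has a Frobenius form for which a spanning set of axes have norm $1$, and
these axes satisfy $A_0(a)^2\subseteq A_0(a)$. The set can be chosen to contain
a given axis $a$, unless $a$ has type $-1$, is adjacent to an axis of type $2$,
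and lies in the radical of every Frobenius form.
\medskip

The list of idempotents of $2$-generated CPAJ's in \cite[Theorem~H]{RS4} is a
separate result, which we neither use nor reprove.

\section{Miyamoto involutions and the axial graph}\label{graph}

The grading attached to an axis $a$ gives the automorphism
\[
\gt_a\colon x\mapsto x^{\gt_a}=x-2\pi_a(x),
\]
its {\it Miyamoto involution}. A set $S$ of axes is {\it closed} if
$b^{\gt_a}\in S$ for all $a,b\in S$. The {\it closure} $\Cl(X)$ is the smallest
closed set containing $X$; the same types occur in $X$ and in $\Cl(X)$.

\begin{lemma}\label{adj}
For distinct axes $a,b$, the conditions $ab=0$, $ba=0$ and $\pi_a(b)=0$ are
equivalent.
\end{lemma}
\begin{proof}
By \eqref{mult}, the first two are equivalent and imply the third. If
$\pi_a(b)=0$ then $ba\in\ff a$, so $a$ lies in one of the eigenspaces $\ff b$,
$V_b$, $A_0(b)$ of left multiplication by $b$. The first is excluded since
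$a\ne b$, and the second since the square of an odd element is even. Hence
$ba=0$.
\end{proof}

Distinct axes $a,b$ are {\it adjacent} in the {\it axial graph} if $ab\ne0$. The
{\it components} of a set of axes are the connected components of the induced
subgraph. We write $A_Y$ for the linear span of a set $Y$.

\begin{thm}\label{dec}
Let $S$ be a closed set of axes generating $A$. Then $A=\sum A_Y$, where $Y$
runs over the components of $S$, and the $A_Y$ are ideals annihilating one
another. Each $Y$ is stable under $\gt_a$ for all $a\in S$.
\end{thm}
\begin{proof}
Let $a\in S$ and $b\in Y$. If $ab=0$ then $b^{\gt_a}=b$. Otherwise
$a\,b^{\gt_a}=(ab)^{\gt_a}\ne0$, so $a$ and $b^{\gt_a}$ lie in $Y$, and by
\eqref{mult} $ab$ is a linear combination of $a,b,b^{\gt_a}$. Thus the $A_Y$ are
subalgebras. They annihilate one another by definition, so their sum is a
subalgebra containing $S$, in which each of them is an ideal.
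\end{proof}

In particular a PAJ is spanned by axes, so by \eqref{mult} $Ay=0$ if and only
if $yA=0$. Such an element $y$ is called {\it annihilating}.

\section{The noncommutative summands}\label{noncom}

The next lemma is all that we need to know about two axes.

\begin{lemma}\label{pair}
Let $a,b$ be adjacent axes, where $a$ has type $(\gl,\gd)$ with $\gl\ne\gd$.
Then $\gl+\gd=1$, and one of the following holds.
\begin{enumerate}\eroman
\item
$b$ has type $(\gl,\gd)$, $\ \gvp_a(b)=\gvp_b(a)=1$, and $\pi_a(b)=b-a$.
\item
$b$ has type $(\gd,\gl)$, $\ \gvp_a(b)=\gvp_b(a)=0$, and $\pi_a(b)=\pi_b(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b$ have type $(\gl',\gd')$, and put $\ga=\gvp_a(b)$, $\gb=\gvp_b(a)$,
$u=\pi_a(b)$, $v=\pi_b(a)$. Then $u,v\ne0$ by Lemma~\ref{adj}. Computing $ab-ba$
by \eqref{mult}, once for $a$ and once for $b$, gives
\begin{equation}\label{comm}
(\gl-\gd)u=(\gd'-\gl')v.
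\end{equation}
Hence $\ff u=\ff v\subseteq V_a\cap V_b$. Since $b^{\gt_a}=b-2u$ is idempotent,
\[
b-2u=b-2(\gl'+\gd')u+4u^2,
\]
and the odd parts with respect to $b$ give $\gl'+\gd'=1$. In the same way
$\gl+\gd=1$. Computing $ab+ba$ twice now gives
\begin{equation}\label{anti}
2\ga a+u=2\gb b+v.
\end{equation}
Applying $\gvp_a$ and $\gvp_b$ we get $\ga=\ga\gb=\gb$, so $\ga=\gb\in\{0,1\}$.
If $\ga=1$, applying $\pi_a$ to \eqref{anti} gives $v=-u$, and then $u=b-a$. If
$\ga=0$ then $v=u$. In both cases \eqref{comm} determines $\gl'-\gd'$, and with
it the type of $b$.
\end{proof}

\subsection{Uniformly generated PAJ's}\label{unif}$ $
\medskip

Throughout \S\ref{unif}, $\gl+\gd=1$, $\gl\ne\gd$, and $A$ is uniformly
generated by $X$, of type $\{\gl,\gd\}$. Call an axis {\it positive} if it has
type $(\gl,\gd)$, and {\it negative} if it has type $(\gd,\gl)$. Since $\Cl(X)$
spans $A$, any axis is equal or adjacent to a member of $\Cl(X)$. So by
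Lemma~\ref{pair} every axis is positive or negative, and
\begin{equation}\label{01}
\gvp_a(b)=\gvp_b(a)\in\{0,1\}\quad\text{for all axes }a,b.
\end{equation}
Write $a\sim b$ if $\gvp_a(b)=1$. By the same lemma, this holds if and only if
$a$ and $b$ have the same type and $ab\ne0$; and then $b-a\in V_a$.

\begin{prop}\label{classes}$ $
\begin{enumerate}\eroman
\item
$a\sim b$ if and only if $\gvp_a=\gvp_b$. Thus $\sim$ is an equivalence
relation.
\item
The span $K_a$ of the class of $a$ equals $\ff a\oplus V_a$, and is an ideal.
\item
$V_a$ depends only on the class of $a$. It is an ideal of square zero, and
$\gvp_c(V_a)=0$ for every axis $c$.
\item
$A/\sum_aV_a$ is a direct sum of copies of $\ff$, one for each class.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $a\sim b$ and $u=b-a\in V_a$. Then $a-u=b^{\gt_a}$, $a$ and $a+u=b$ are
axes. For any axis $c$, the values of $\gvp_c$ on these three lie in $\{0,1\}$.
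They would be distinct if $\gvp_c(u)\ne0$, so $\gvp_c(u)=0$. By \eqref{01},
$\gvp_a(c)=\gvp_b(c)$, and the axes $c$ span $A$. The converse is clear.
\smallskip

(ii) We know that $K_a\subseteq\ff a\oplus V_a$. The space $V_a$ is spanned by
the vectors $\pi_a(b)$, with $b$ adjacent to $a$. In case (i) of
Lemma~\ref{pair}, $\pi_a(b)=b-a\in K_a$. In case (ii), the axis
$a^{\gt_b}=a-2\pi_a(b)$ is equivalent to $a$, so again $\pi_a(b)\in K_a$. Hence
$K_a=\ff a\oplus V_a$. For each $c\sim a$ we have
$cA+Ac\subseteq\ff c+V_c=K_c=K_a$, so $K_a$ is an ideal.
\smallskip

(iii) By (ii), $V_a=K_a\cap\ker\gvp_a$ is spanned by the differences of members
of the class of $a$. By (i) and \eqref{01}, every $\gvp_c$ vanishes on these.
Hence $cV_a+V_ac\subseteq K_a\cap V_c\subseteq K_a\cap\ker\gvp_a=V_a$ for every
axis $c$, so $V_a$ is an ideal. Thus $V_a^2$ is both odd and even, and so is
zero.
\smallskip

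(iv) Take one axis from each class. Their images span the quotient, and the
corresponding functionals $\gvp_a$ show that they are independent. They are
orthogonal idempotents, since $ab\in V_a$ when $\gvp_a(b)=0$.
\end{proof}

Define a second product on $A$ by
\[
x\cdot y=\frac{\gl\,xy-\gd\,yx}{\gl-\gd},\qquad\text{so that}\qquad
xy=\gl\,x\cdot y+\gd\,y\cdot x.
\]
The two products have the same subalgebras, ideals and idempotents.

\begin{thm}\label{assoc}
$(A,\cdot)$ is associative. For every axis $a$, and all $w\in K_a$ and $x\in A$,
\begin{equation}\label{absorb}
\begin{aligned}
x\cdot w&=\gvp_a(x)w\quad\text{if $a$ is positive},\\
w\cdot x&=\gvp_a(x)w\quad\text{if $a$ is negative}.
\end{aligned}
\end{equation}
\end{thm}
\begin{proof}
For $w=a$, \eqref{absorb} follows from \eqref{mult}, as the terms in $\pi_a(x)$
cancel. By Proposition~\ref{classes}(i) it then holds for every axis $w\sim a$,
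and hence on $K_a$.

It suffices to check associativity when the middle factor is an axis $a$. If
$a$ is positive then, since $a\cdot y$ lies in the ideal $K_a$,
\[
x\cdot(a\cdot y)=\gvp_a(x)\,a\cdot y=(x\cdot a)\cdot y.
\]
If $a$ is negative, both sides equal $\gvp_a(y)\,x\cdot a$, for the same reason.
\end{proof}

In the other direction, associativity makes the fusion rules automatic.

\begin{lemma}\label{peirce}
Let $c$ be a nonzero idempotent of an associative algebra $(T,\cdot)$. If
$T\cdot c=\ff c$ (resp.~$c\cdot T=\ff c$), then $c$ is an axis of type
$(\gl,\gd)$ (resp.~$(\gd,\gl)$) of the $\gl$-mutation of $T$.
\end{lemma}
\begin{proof}
Consider the Peirce spaces $T_{pq}=\{x: c\cdot x=px,\ x\cdot c=qx\}$, for
$p,q\in\{0,1\}$. They grade $T$, and hence its mutation, with even part
$T_{11}\oplus T_{00}$ and odd part $T_{10}\oplus T_{01}$. If $T\cdot c=\ff c$
then $T_{11}=\ff c$ and $T_{01}=0$, while $cx=\gl x$ and $xc=\gd x$ on $T_{10}$.
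The other case is symmetric.
\end{proof}

This proves Theorem~B. Together with \eqref{absorb}, it also shows that every
nonzero idempotent in $K_a$ is an axis of $A$, and that the class of $a$ is all
of $a+V_a$.

We can now describe $A$. Let $X'$ and $X''$ be the sets of positive and of
negative members of $X$, let $A'$ and $A''$ be the subalgebras they generate,
and let $Z$ be the span of $\{x'x'': x'\in X',\ x''\in X''\}$. Index the
positive classes by $i\in I$ and the negative classes by $j\in J$. Write
$K_i,\gvp_i$ for $K_a,\gvp_a$ with $a$ in class $i$, and $X_i$ for the set of
members of $X$ in that class; similarly for $j$. Put $K'=\sum_{i\in I}K_i$ and
$K''=\sum_{j\in J}K_j$.

\begin{thm}\label{structure}
The following statements hold, as do those obtained by interchanging the
positive and the negative axes, and $\gl$ and $\gd$.
\begin{enumerate}\eroman
\item
$A'$ is spanned by $X'$, and $A=A'+A''+Z$. Hence
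\[
\dim A\le|X'|+|X''|+|X'|\,|X''|.
\]
\item
$K'=\bigoplus_{i\in I}K_i=A'+Z$, and $Z=K'\cap K''$. Hence $Z$ is an ideal, and
$A/Z$ is the direct sum of the images $\overline{A'}$ and $\overline{A''}$.
Moreover $Z^2=0$.
\item
The components of $X'$ are the sets $X_i$, $i\in I$, and
$A'=\bigoplus_{i\in I}\uu_{E_i}(\gl)$, where $E_i\subseteq X_i$ is any basis of
$A_{X_i}$. Every axis of $A'$ is an axis of $A$.
\item
$Z=\bigoplus_{i\in I}Z_i$, where $Z_i=Z\cap K_i$. For any axis $a$ in class
$i\in I$,
\[
Z\cap V_a=Z_i,\qquad Z\cap A_0(a)=\bigoplus_{k\in I\smallsetminus\{i\}}Z_k,
\qquad V_a=\sum_{x\in X_i}\ff(x-a)+Z_i,
\]
and $ab,ba\in Z_i$ for every negative axis $b$.
\item
$A$ has no nonzero annihilating element.
\end{enumerate}
\end{thm}
\begin{proof}
Each $\gvp_i$ vanishes on $K''$, so $K''\cdot K'=0$ by \eqref{absorb}. In
particular $x'x''=\gl\,x'\cdot x''$ for $x'\in X'$ and $x''\in X''$. Also
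$Z\subseteq K'\cap K''$, since $K'$ and $K''$ are ideals.
\smallskip

(i) The associative algebra $(A,\cdot)$ is spanned by the words in $X$. By
\eqref{absorb}, up to a scalar, a letter from $X'$ absorbs everything to its
left, and a letter from $X''$ absorbs everything to its right. So each word is
a multiple of some $x'$, $x''$ or $x'\cdot x''$, and a word in $X'$ is a
multiple of its last letter.
\smallskip

(ii) Since $\gvp_i\ne0$ vanishes on $A''+Z$, (i) shows that $X_i$ is nonempty.
Choose $a_i\in X_i$, and likewise $b_j\in X_j$. By \eqref{absorb}, the map
$w\mapsto a_i\cdot w$ is the identity on $K_i$, and is zero on $K_k$ for
$k\in I\smallsetminus\{i\}$. Hence $K'=\bigoplus K_i$, with these maps as the
projections. This and the symmetric argument give the finite expansions
\begin{equation}\label{proj}
w=\sum_i a_i\cdot w\quad(w\in K'),\qquad w=\sum_j w\cdot b_j\quad(w\in K'').
\end{equation}
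Thus $K'\cap A''$ and $A'\cap K''$ lie in $A'\cdot A''=Z$. By (i),
\[
K'=A'+Z+(K'\cap A'')=A'+Z,\qquad K'\cap K''=(A'\cap K'')+Z=Z.
\]
Finally $Z\cdot Z\subseteq K''\cdot K'=0$.
\smallskip

(iii) Two positive axes $e,f$ have nonzero product exactly when $e\sim f$, and
then $ef=\gl\,e\cdot f+\gd\,f\cdot e=\gl f+\gd e$. Since
$A_{X_i}\subseteq K_i$, this gives the first sentence. Let $c=\sum c_i$ be an
axis of $A'$, with $c_i\in A_{X_i}$. Then $cc_i=c_i^2=c_i$, so $c_i\in\ff c$ for
each $i$. Hence $c$ lies in a single $K_i$, and is an axis of $A$ by
\eqref{absorb} and Lemma~\ref{peirce}.
\smallskip

(iv) The ideal $Z$ is stable under the projections $w\mapsto a_i\cdot w$, so
$Z=\bigoplus Z_i$. We have $Z_i\subseteq K_i\cap\ker\gvp_i=V_a$, and
$K_k\subseteq A_0(a)$ for $k\in I\smallsetminus\{i\}$. This gives the first two
formulas. Projecting $K'=A'+Z$ onto $K_i$ gives $K_i=A_{X_i}+Z_i$, and applying
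$\pi_a$ gives the third. Lastly, $ab,ba\in K_i\cap K''=Z_i$.
\smallskip

(v) Let $y=y'+y''$ be annihilating, with $y'\in K'$ and $y''\in K''$. Then
$a_i\cdot y'=-a_i\cdot y''\in K''$ for all $i$, so $y'\in K''$ by \eqref{proj}.
Hence $y\in K''$, and $y=\sum y\cdot b_j=0$.
\end{proof}

\begin{remark}
All nine parts of \cite[Theorem~C]{RS4} are covered. Its parts (i) and (v) are
Theorem~\ref{structure}(iii), and its part (iii) is in
Theorem~\ref{structure}(i),(ii). Its parts (ii), (iv) and (vi) are in
Theorem~\ref{structure}(iv) and Proposition~\ref{classes}(iii); in (vi) one has
$A'=K'$. Its part (vii) is the case $|I|=1$, where $Z\subseteq V_a$ and
$A/V_a\cong K'/V_a\oplus K''/Z\cong\ff\oplus\overline{A''}$. Its part (viii) is
Proposition~\ref{classes}(iv). Its part (ix) is Theorem~\ref{structure}(v),
which makes the sum in Theorem~\ref{dec} direct, as in the proof of
Theorem~\ref{main} below.
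\end{remark}

\begin{example}
Let $A$ be the $\gl$-mutation of the span of the $3\times3$ matrix units
$e_{11},e_{12},e_{13},e_{23},e_{33}$. It is generated by
$X'=\{e_{11},\,e_{11}+e_{12}\}$ and $X''=\{e_{33},\,e_{33}+e_{23}\}$. Here $K'$
is the first row, $K''$ is the last column, and $Z=\ff e_{13}$ is the corner in
which they meet.
\end{example}

\subsection{The decomposition, and flexibility}$ $

\begin{thm}\label{main}
Let $A$ be a PAJ generated by a set $X$ of axes. Then
\[
A=C\oplus\bigoplus_Y A_Y,
\]
a direct sum of ideals, where $C$ is a CPAJ (possibly zero) and $Y$ runs over
the components of $\Cl(X)$ for which $A_Y$ is not commutative. Each such $A_Y$
is uniformly generated by $X\cap Y$, of some type $\{\gl,\gd\}$ with
$\gl+\gd=1$ and $\gl\ne\gd$, and so is described by Theorem~\ref{structure}. If
$|X|=n$ is finite, then $\dim\bigoplus A_Y\le n+n^2/4$.
\end{thm}
\begin{proof}
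Apply Theorem~\ref{dec} to $\Cl(X)$, and let $C$ be the sum of the commutative
ideals $A_Y$. If $A_Y$ is not commutative, then $|Y|>1$ and, by \eqref{mult},
some axis in $Y$ has a type $(\gl,\gd)$ with $\gl\ne\gd$. By Lemma~\ref{pair}
and connectedness, $\gl+\gd=1$ and every axis in $Y$ has type $(\gl,\gd)$ or
$(\gd,\gl)$. The intersection of $A_Y$ with the sum of all the other ideals
annihilates $A_Y$, so it is zero by Theorem~\ref{structure}(v). Thus the
displayed sum is direct. Projecting onto $A_Y$ shows that $X\cap Y$ generates
it, and the bound follows from Theorem~\ref{structure}(i).
\end{proof}

\begin{thm}\label{flex}
Every PAJ satisfies the flexible law $(xy)x=x(yx)$.
\end{thm}
\begin{proof}
The law holds in the commutative algebra $C$. In a noncommutative $A_Y$, left
and right multiplication by $x$ are linear combinations of the maps
$y\mapsto x\cdot y$ and $y\mapsto y\cdot x$, which commute by
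Theorem~\ref{assoc}.
\end{proof}

\section{Axes of commutative type}\label{com}

The structure theorem is now proved. We add that $C$ is a sum of ideals, each
spanned by axes of one type. This sum need not be direct; see \cite[\S3]{RS4}.

\begin{lemma}\label{cpair}
Let $a,b$ be adjacent axes of commutative types $\gl,\mu$. If $\gl=\mu$ then
$\gvp_a(b)=\gvp_b(a)$. If $\gl\ne\mu$ then
\[
\gl+\mu=1,\qquad\gvp_a(b)=\half(1+\mu),\qquad\gvp_b(a)=\half(1+\gl).
\]
\end{lemma}
\begin{proof}
With $\ga,\gb,u,v$ as in the proof of Lemma~\ref{pair}, we have $u,v\ne0$ and
\begin{equation}\label{ab}
ab=\ga a+\gl u=\gb b+\mu v.
\end{equation}
Put $\gs=ab-\mu a-\gl b$. Then $\pi_a(\gs)=\pi_b(\gs)=0$. Hence $\gs a=\gc a$
and $\gs b=\gc'b$, where
\begin{equation}\label{gamma}
\gc=\ga(1-\gl)-\mu,\qquad\gc'=\gb(1-\mu)-\gl.
\end{equation}
As $\gs$ is even for both axes, multiplication by $\gs$ commutes with $\pi_a$
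and $\pi_b$, so $\gs u=\gc'u$ and $\gs v=\gc v$. Therefore $\gs$ multiplies the
vector $\ga a-\mu v=\gb b-\gl u$ both by $\gc$ and by $\gc'$. This vector is
nonzero, since the idempotent $b$ cannot lie in $V_a$. So $\gc=\gc'$, which
settles the case $\gl=\mu$.

Since $b-2u$ is idempotent, $(b-u)u=\half u$. Multiplying
$\gs=(\ga-\mu)a-\gl(b-u)$ by $u$ therefore gives $\gc=\gl(\ga-\mu-\half)$.
Eliminating $\ga$ by \eqref{gamma}, we find that $\gl$ is a root of
\[
t^2+(4\gc+2\gl\mu-1)t-2\gc.
\]
By symmetry so is $\mu$. If $\gl\ne\mu$, then $\gl\mu=-2\gc$ and
$\gl+\mu=1-4\gc-2\gl\mu=1$, and \eqref{gamma} yields $\ga$ and $\gb$.
\end{proof}

\begin{thm}\label{onetype}
In Theorem~\ref{dec}, suppose that $A_Y$ is commutative and that more than one
type occurs in $Y$. Then exactly two types occur, and they are commutative with
sum $1$. If $\gl$ is either of them and $\gl\ne-1$, then $A_Y$ is spanned by
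the set $Y_\gl$ of axes of type $\gl$ in $Y$.
\end{thm}
\begin{proof}
Each axis in $Y$ commutes with an adjacent one, so its type is commutative by
\eqref{mult} and Lemma~\ref{adj}. The first assertion now follows from
Lemma~\ref{cpair}.

Let $M$ be the span of $Y_\gl$. It is stable under $\gt_c$, and hence under
$\pi_c$, for all $c\in Y$. Suppose that $b\in Y$ has type $\mu=1-\gl$ and is
adjacent to $a\in Y_\gl$. In \eqref{ab} we have $v=\pi_b(a)\in M$ and
$\gb=\half(1+\gl)\ne0$. Applying $\pi_a$ to \eqref{ab} gives
$\mu\pi_a(v)=(\gl-\gb)u=-\half\mu u$. So $u\in M$, and then $b\in M$ by
\eqref{ab}. Thus $M$ contains every $b\in Y$ with $bM\ne0$. As $Y$ is connected,
$Y\subseteq M$.
\end{proof}

\section{The Frobenius form}\label{Frob}

A {\it Frobenius form} on $A$ is a nonzero bilinear form with $(xz,y)=(x,zy)$
for all $x,y,z$. For an axis $a$, such a form satisfies $(a,x)=(a,ax)$ and
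$(x,a)=(xa,a)$. Since $\gl,\gd\ne1$, it follows that
\begin{equation}\label{norm}
(a,x)=(x,a)=\gvp_a(x)\,(a,a).
\end{equation}

Let $A\ne0$ be a PAJ, and let $Y$ run over the components of the set of all its
axes. If $Y$ is as in Theorem~\ref{onetype}, choose a type $\gl\ne-1$ occurring
in $Y$, and put $Y^*=Y_\gl$. Otherwise put $Y^*=Y$. Then $X^*=\bigcup Y^*$ spans
$A$ and is stable under all Miyamoto involutions.

\begin{thm}\label{form}$ $
\begin{enumerate}\eroman
\item
There is a unique Frobenius form on $A$ with $(a,a)=1$ for all $a\in X^*$, and
it is symmetric.
\item
$A_0(a)^2\subseteq A_0(a)$ for all $a\in X^*$.
\item
If an axis $a$ lies in $X^*$ for no choice of $X^*$, then $a$ has type $-1$, is
adjacent to an axis of type $2$, and lies in the radical of every Frobenius
form on $A$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Uniqueness follows from \eqref{norm}. By Lemmas~\ref{pair} and~\ref{cpair},
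$\gvp_a(b)=\gvp_b(a)$ for all $a,b\in X^*$. For linear combinations
$x=\sum s_aa$ and $y=\sum t_bb$ of members of $X^*$, put
\[
(x,y)=\sum s_a\gvp_a(y)=\sum t_b\gvp_b(x).
\]
The two expressions show that this depends only on $x$ and $y$. The form is
symmetric and invariant under Miyamoto involutions. For $a\in X^*$ of type
$(\gl,\gd)$, \eqref{mult} gives
\[
(xa,y)-(x,ay)=\gd\,(\pi_a(x),y)-\gl\,(x,\pi_a(y)),
\]
and it suffices to show that this is zero. The involution $\gt_a$ is an
isometry, so it is self-adjoint, and hence so is $\pi_a$. This settles the case
$\gl=\gd$. Suppose that $\gl\ne\gd$ and $V_a\ne0$. Then $a$ is adjacent to some
axis, so its component $Y$ spans a noncommutative ideal $A_Y\supseteq V_a$. We
have $\gvp_c(V_a)=0$ for $c\in Y$ by Proposition~\ref{classes}(iii), and for all
other axes $c$ because $cA_Y=0$. Thus $(A,V_a)=0$, and both terms vanish.
\smallskip

(ii) For $x,y\in A_0(a)$ the product $xy$ is even, and
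$\gvp_a(xy)=(a,xy)=(ax,y)=0$.
\smallskip

(iii) By construction $a$ has type $-1$, and its component $Y$ contains the
second type $2\ne-1$. Since $a$ lies in the span of $Y_2$ and $a^2\ne0$, it is
adjacent to some $b\in Y_2$. By Lemma~\ref{cpair}, $\gvp_a(b)=\frac32\ne0$ and
$\gvp_b(a)=0$. For any Frobenius form, \eqref{norm} gives
$\frac32(a,a)=(a,b)=\gvp_b(a)(b,b)=0$, and then $(a,A)=(A,a)=0$.
\end{proof}

\begin{remark}
Parts (ii) and (iii) give \cite[Theorem~G]{RS4}. For later work on the
redundancy of the rule $A_0(a)^2\subseteq A_0(a)$, see \cite[Remark~2.5]{R2}.
\end{remark}

\end{document}
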